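\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\divrg}{div}
\DeclareMathOperator{\dist}{dist}

\title{Doubling inequalities for elliptic systems\\ from a first order estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent\textbf{Abstract.} We give a short proof of the global doubling
inequalities of Alessandrini, Morassi, Rosset and Vessella, for systems with
principal part $\Delta^l$ and for the Lam\'e system. Both are derived from one
weighted inequality for the Dirac operator, whose proof is a single integration
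by parts.

\section{Introduction}\label{sec:introduction}

Since the work of Garofalo and Lin \cite{GL}, the doubling inequality
\begin{equation}\label{eq:doubling}
\int_{B_{2r}(x_0)}|u|^2\le K\int_{B_r(x_0)}|u|^2
\end{equation}
has been a standard quantitative form of strong unique continuation. The constant
$K$ is independent of $r$, but it grows with the oscillation of the solution $u$.
In inverse problems one needs to bound it by a global \emph{frequency}, a ratio of
two norms of $u$ or, better, of its boundary data.

Alessandrini, Morassi, Rosset and Vessella obtained two such bounds in a Lipschitz
domain $\Omega$. The first \cite[Theorem 3.4]{AMRV} concerns systems with
principal part $\Delta^l$ and bounded terms up to order $[3l/2]$, with frequency
$\|u\|_{H^{1/2}(\Omega)}/\|u\|_{L^2(\Omega)}$. The second
\cite[Theorem 3.7]{AMRV} concerns the Lam\'e system with moduli
$\mu,\lambda\in C^{2,1}$ and boundary traction $\varphi$, with frequency
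$\|\varphi\|_{H^{-1/2}(\partial\Omega)}/\|\varphi\|_{H^{-1}(\partial\Omega)}$.

Their argument rests on the three spheres inequality and the local doubling
inequality of Lin, Nagayasu and Wang \cite{LNW}. These require two different
Carleman estimates for $\Delta^l$ and an iteration over scales to match them. The
Lam\'e system is reduced to the case $l=2$, and the traction enters through a
boundary estimate from \cite[Lemma 4.10]{AMR}. Later Koch, Lin and Wang \cite{KLW}
treated the Lam\'e system directly, with $\mu$ Lipschitz and $\lambda$ only
bounded. They use a Carleman estimate for the Laplacian with a source in
divergence form, proved by spherical harmonics and an auxiliary elliptic problem,
and apply it with two weights to a coupled system. For the global result they
return to three spheres inequalities and to \cite{AMRV}. For $\Delta^2$ and
$\Delta^3$, doubling has also been obtained by iterating second order Carleman
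estimates \cite{Zhu,MRV,MRSV}.

Here we prove the two theorems of \cite{AMRV} together. We work with the Dirac
operator $\D$, a square root of $\Delta$, and with the weight
\[
|x|^{-\tau}\exp\big(\tau|x|+r/|x|\big).
\]
The term $\tau|x|$ absorbs the lower order terms. The term $r/|x|$ gives control
at the scale $r$, so that no information on the spectrum of the sphere is needed.
The resulting local doubling inequality is explicit enough to carry lower bounds
from ball to ball, and so it replaces the three spheres inequality too. The
traction is estimated directly from the weak formulation. The only results we
import are the inequalities of Korn and Poincar\'e, the trace theorem, and interior
$H^2$ regularity for the Lam\'e system. We obtain \eqref{eq:doubling} for
$r\le\bar r/2$ whenever $\dist(x_0,\partial\Omega)>\bar r$, which contains the
range in \cite{AMRV}, and we need only Lipschitz moduli. We do not treat the
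merely bounded $\lambda$ of \cite{KLW}.

Several ingredients are known. Lemma \ref{lem:dirac} is the radial Carleman
estimate for $\D$, see \cite[Lemma 2.2]{Cassano} and \cite{Enblom}; the polar form
of $\D$ was used for Carleman estimates by Jerison \cite{Jerison}. Convex
perturbations of logarithmic weights are classical, see \cite{KT,KLW}. Iterated
estimates for products of elliptic operators appear in \cite{Protter,CK}. The idea
of deriving doubling from an extra term depending on the inner radius is taken
from Bakri \cite{Bakri}. The treatment of elasticity as a first order system in
the divergence and the curl is in Eller \cite{Eller}, see also Weck \cite{Weck}.
Chains of balls are used as in \cite{AMRV,ARRV}. What this note adds is the short
route from Lemma \ref{lem:dirac}, with the above weight, to both theorems.

Section \ref{sec:notation} fixes the setting and recalls two standard lemmas, with
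proofs. In Section \ref{sec:results} we prove the Carleman estimate, Proposition
\ref{prop:carleman}, then the local doubling inequality, Theorem \ref{theo:local},
and finally the two global results, Theorems \ref{theo:A} and \ref{theo:B}.

\section{Notation}\label{sec:notation}

Let $\Omega\subset\R^n$, $n\ge2$, be bounded, open and connected, and let
$\Omega_d=\{x\in\Omega:\dist(x,\partial\Omega)>d\}$. We write $\|\cdot\|_E$ for the
norm of $L^2(E)$, omitting $E$ when $E=\R^n$, and $\nabla^jv$ for the tensor of the
derivatives of order $j$ of $v$. We use the norm
\[
\|v\|_{H^{1/2}(\Omega)}^2=\|v\|_\Omega^2+
\int_\Omega\int_\Omega\frac{|v(x)-v(y)|^2}{|x-y|^{n+1}}\,dx\,dy ,
\]
and $H^{-s}(\partial\Omega)$ is the dual of $H^s(\partial\Omega)$. The following
regularity is always assumed.

\begin{definition}
The boundary $\partial\Omega$ is \emph{Lipschitz with constants $r_0,M_0$} if each
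of its points is the origin of Cartesian coordinates $(x',x_n)$, called a chart,
in which $\Omega\cap B_{r_0}=\{x\in B_{r_0}:x_n>\psi(x')\}$, where $\psi(0)=0$ and
$\psi$ has Lipschitz constant at most $M_0$.
\end{definition}

If $x\in\Omega\cap B_{r_0/2}$, a boundary point nearest to $x$ lies on the graph of
$\psi$. Hence
\begin{equation}\label{eq:height}
0<x_n-\psi(x')\le(1+M_0)\dist(x,\partial\Omega).
\end{equation}

\begin{lem}\label{lem:geometry}
Let $\kappa=2(1+M_0)$. There is $d_0>0$, depending only on $r_0,M_0$, such that for
$0<d\le d_0$ every point of $\Omega$ is within distance $\kappa d$ of a point of
$\Omega_{2d}$, and $\Omega_d$ is connected.
\end{lem}

\begin{proof}
If $x\in\Omega\setminus\Omega_{2d}$, raise it by $\kappa d$ in the chart at a
nearest boundary point and use \eqref{eq:height}. This proves the first claim.
Applying it along a path in $\Omega$, we link any two points of $\Omega_d$ by a
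finite sequence in $\Omega_d$ with steps at most $3\kappa d$. If the segment between
two consecutive points leaves $\Omega_d$, it lies within $4\kappa d$ of a boundary
point. In the chart at that point, raise it by a large fixed multiple of $d$. By
\eqref{eq:height} it then lies in $\Omega_d$. Its endpoints remain in $\Omega_d$
during the motion, because a ball lying above a graph still does so when raised.
\end{proof}

\paragraph{The systems.}
We consider two classes of operators $P$, acting on $\R^n$-valued functions. In
each, $m$ is the order of $P$ and $q<m$ is the order of the lower order terms.

\smallskip
\noindent\textbf{(A)} Here $l\ge1$, $m=2l$, $q=[3l/2]$ and
\[
Pv=\Delta^lv+\sum_{|\alpha|\le q}A_\alpha D^\alpha v,
\]
where the matrices $A_\alpha$ have measurable entries bounded by $K_0$. Every
$u\in H^{2l}(\Omega,\R^n)$ such that
\begin{equation}\label{eq:ineq}
|\Delta^lu^i|\le K_0\sum_{|\alpha|\le[3l/2]}|D^\alpha u|,\qquad i=1,\dots,n,
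\end{equation}
satisfies $Pu=0$ for an operator of this class. Indeed, with $0/0=0$, take
\[
A_\alpha^{ij}=-\frac{\Delta^lu^i}{\sum_{|\beta|\le q}|D^\beta u|}\,
\frac{D^\alpha u^j}{|D^\alpha u|}.
\]

\noindent\textbf{(B)} Here $m=2$, $q=1$ and $P$ is the Lam\'e operator
\[
Pv=\divrg\sigma(v),\qquad \sigma(v)=2\mu\widehat\nabla v+\lambda(\divrg v)I_n,\qquad
\widehat\nabla v=\tfrac12\big(\nabla v+(\nabla v)^T\big),
\]
where
\begin{equation}\label{eq:moduli}
\|\mu\|_{W^{1,\infty}}+\|\lambda\|_{W^{1,\infty}}\le M,\qquad
\mu\ge\alpha_0>0,\qquad 2\mu+n\lambda\ge\gamma_0>0 .
\end{equation}
With $\beta_0=\min\{2\alpha_0,\gamma_0\}$ we have $2\mu+\lambda\ge\beta_0$ and
$\sigma(v)\cdot\nabla v\ge\beta_0|\widehat\nabla v|^2$. As the coefficients are
Lipschitz, $H^1$ weak solutions of $Pu=0$ belong to $H^2_{loc}$, see
\cite[Chapter 4]{GM}. The normalized solution of the traction problem with datum
$\varphi\in L^2(\partial\Omega,\R^n)$, orthogonal to the infinitesimal rigid
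displacements, is the function $u\in H^1(\Omega,\R^n)$ such that
\begin{gather}
\int_\Omega\sigma(u)\cdot\nabla G=\int_{\partial\Omega}\varphi\cdot G
\qquad\text{for all }G\in H^1(\Omega,\R^n),\label{eq:weak}\\
\int_\Omega u=0,\qquad\int_\Omega\big(\nabla u-(\nabla u)^T\big)=0.\label{eq:normal}
\end{gather}

In both cases a \emph{solution} is a function $u\in L^2\cap H^m_{loc}$ with $Pu=0$.
A constant is \emph{structural} if it depends only on $n,l,K_0$ in case (A), and
only on $n,\alpha_0,\gamma_0,M$ in case (B). These parameters, together with
$r_0,M_0,|\Omega|$, are the \emph{a priori data}. Until further notice $C$ denotes
structural constants.

Let $\varepsilon(P)=\max\|A^{ij}_\alpha\|_{L^\infty}$ in case (A) and
$\varepsilon(P)=\|\nabla\mu\|_{L^\infty}$ in case (B). Rescaling a ball of radius
$s\le1$ to the unit ball turns $s^mP$ into an operator of the same class, with the
same bounds and with $\varepsilon\le Cs$.

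\begin{lem}[Interior estimate]\label{lem:interior}
A solution in $B_s$, $s\le1$, satisfies
\[
\sum_{j<m}s^j\|\nabla^ju\|_{B_{3s/4}}\le C\|u\|_{B_s}.
\]
\end{lem}

\begin{proof}
By rescaling, let $s=1$. Take $\eta\in C_0^\infty(B_1)$ with $0\le\eta\le1$ and
$\eta=1$ on $B_{3/4}$.

(A) Put $a_0=\|u\|_{B_1}$ and $a_j=\|\eta^j\nabla^ju\|$. The identity
$\|\nabla^m(\eta^mu)\|=\|\Delta^l(\eta^mu)\|$ and the equation give
$a_m\le C\sum_{j<m}a_j$. Integration by parts gives
$a_j^2\le Ca_{j-1}(a_j+a_{j+1})$ for $0<j<m$. By induction on $j$,
$a_j\le\delta a_{j+1}+C_\delta a_0$ for every $\delta>0$. Taking $\delta$ small we
get $a_j\le Ca_0$ for all $j\le m$.

(B) Testing the equation with $\eta^2u$ gives
$\|\eta\widehat\nabla u\|\le C\||\nabla\eta|u\|$. By Korn's first inequality
$\|\nabla(\eta u)\|\le\sqrt2\|\widehat\nabla(\eta u)\|$,
\begin{equation}\label{eq:cacc}
\|\eta\nabla u\|\le C\||\nabla\eta|u\| .
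\end{equation}
This holds for any $\eta\in C_0^\infty$ supported where $u$ is a solution.
\end{proof}

\paragraph{The Dirac operator.}
Let $V$ be the real Clifford algebra with generators $e_1,\dots,e_n$ and relations
$e_ie_j+e_je_i=2\delta_{ij}$. Its basis consists of $1$ and the products
$e_{i_1}\cdots e_{i_k}$, $i_1<\dots<i_k$, and we declare this basis orthonormal.
Real numbers and vectors $x=\sum x_je_j$ are regarded as elements of $V$. Left
multiplication by $e_j$ permutes the basis up to signs and is its own inverse, so
it is symmetric. Since $x^2=|x|^2$, it follows that $|xa|=|x||a|$ for $x\in\R^n$,
$a\in V$. For $V$-valued functions set
\[
\D f=\sum_{j=1}^ne_j\partial_jf .
\]
Then $\D^2=\Delta$, and $\D z=\nabla z$ for scalar $z$. Moreover $\D$ is
skew-symmetric, so that $\|\D f\|=\|\nabla f\|$ for $f\in H^1(\R^n,V)$.

\section{Results}\label{sec:results}

\begin{lem}[Weighted inequality for $\D$]\label{lem:dirac}
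Let $h\in C^2(\R)$ and let $f\in H^1(\R^n,V)$ have compact support in
$\R^n\setminus\{0\}$. Then, with $h$ and $h''$ evaluated at $\log|x|$,
\[
\int h''e^{2h}\frac{|f|^2}{|x|^2}\,dx\le\int e^{2h}|\D f|^2\,dx .
\]
\end{lem}

\begin{proof}
By density we may take $f$ smooth. In the coordinates $x=e^t\omega$,
$\omega\in S^{n-1}$,
\[
x\D=\partial_t+\Gamma,\qquad
\Gamma=\sum_{i<j}e_ie_j(x_i\partial_j-x_j\partial_i).
\]
The operator $\Gamma$ acts in $\omega$ only. It is symmetric on $L^2(S^{n-1},V)$,
since each of its terms is a product of two commuting skew-symmetric operators.
Put $k(t)=h(t)+(n-2)t/2$ and $U=e^kf$. Then
\begin{align*}
\int e^{2h}|\D f|^2dx&=\iint|\partial_tU+(\Gamma-k')U|^2\,dt\,d\omega\\
&\ge2\iint\partial_tU\cdot(\Gamma-k')U\,dt\,d\omega
=\iint h''|U|^2\,dt\,d\omega,
\end{align*}
by an integration by parts in $t$. The last integral is the left-hand side of the
claim.
\end{proof}

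For $\tau\ge1$, $0<r<1$ and $s\in\R$ define
\[
w(\rho)=\rho^{-\tau}e^{\tau\rho+r/\rho},\qquad
[f]_s=\big\||x|^{-s}w(|x|)f\big\| .
\]
On $[r,1]$ the function $w$ decreases, and $|w'|\le2\tau w/\rho$. Let $f\in H^1$ be
supported in $\{r\le|x|\le1\}$, so that $[f]_s$ increases with $s$. Lemma
\ref{lem:dirac} with $h(t)=-(\tau+s)t+\tau e^t+re^{-t}$ gives
\begin{align}
\sqrt\tau\,[f]_{s+1/2}&\le[\D f]_s,\label{eq:gain}\\
\sqrt r\,[f]_{s+3/2}&\le[\D f]_s.\label{eq:inner}
\end{align}
From $\|\nabla(wf)\|=\|\D(wf)\|$ and \eqref{eq:gain} with $s=1/2$ we also get
\begin{equation}\label{eq:loss}
[\nabla f]_0\le[\D f]_0+4\tau[f]_1\le5\sqrt\tau\,[\D f]_{1/2}.
\end{equation}
The factor $\sqrt{\tau/|x|}$ lost in \eqref{eq:loss} is exactly the one gained in
\eqref{eq:gain}. The next proof consists in pairing them.

\begin{prop}[Carleman estimate]\label{prop:carleman}
There are structural constants $\varepsilon_0,C>0$ with the following property. If
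$P$ is of class (A) or (B) in $B_1$ and $\varepsilon(P)\le\varepsilon_0$, then
\begin{equation}\label{eq:carleman}
[v]_0+r^{m/2}[v]_{3m/2}\le C[Pv]_0
\end{equation}
for all $\tau\ge1$, $0<r<1$ and all $v\in H^m(\R^n,\R^n)$ with compact support in
$\{r\le|x|<1\}$.
\end{prop}

\begin{proof}
For scalar $z$ supported in this annulus, \eqref{eq:gain} with $f=z$ and $f=\D z$
gives
\begin{equation}\label{eq:one}
[z]_0\le[\nabla z]_0\le[\Delta z]_0 .
\end{equation}
In particular $[\nabla^jv]_0\le[\nabla^qv]_0$ for $j\le q$. It is therefore enough
to find $P_0$ such that
$|Pv-P_0v|\le C\varepsilon(P)\sum_{j\le q}|\nabla^jv|$ and
\begin{equation}\label{eq:model}
[\nabla^qv]_0\le C[P_0v]_0,\qquad r^{m/2}[v]_{3m/2}\le C[P_0v]_0 .
\end{equation}
Indeed, for small $\varepsilon_0$ the first of these implies
$[P_0v]_0\le2[Pv]_0$, and \eqref{eq:carleman} follows.

(A) Take $P_0=\Delta^l=\D^m$. The second inequality in \eqref{eq:model} is
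\eqref{eq:inner} applied $m$ times. For the first, use \eqref{eq:loss} with
$f=\D\partial_iz$, $i=1,\dots,n$, and then \eqref{eq:gain} with $f=\D\Delta z$:
\[
[\nabla^3z]_0\le5\sqrt\tau\,[\nabla\Delta z]_{1/2}\le5[\Delta^2z]_0 .
\]
Since $\Delta$ commutes with derivatives, this can be iterated on the components
of $v$. If $l=2k$, then $q=3k$ and $[\nabla^qv]_0\le5^k[\Delta^lv]_0$. If $l=2k+1$,
then $q=3k+1$ and, by \eqref{eq:one},
$[\nabla^qv]_0\le5^k[\nabla\Delta^{2k}v]_0\le5^k[\Delta^lv]_0$.

(B) Regard $v$ as $V$-valued and take $P_0v=\D S$, where
\[
S=\mu\D v+(\lambda+\mu)\divrg v
=(2\mu+\lambda)\divrg v+\mu\sum_{i<j}(\partial_iv^j-\partial_jv^i)e_ie_j .
\]
The first expression gives
\[
\D S-Pv=(\D\mu)\D v+(\divrg v)\nabla\mu-2(\widehat\nabla v)\nabla\mu,
\]
which is bounded by $C\varepsilon(P)|\nabla v|$. The second is an orthogonal sum and
shows that $|\D v|\le C|S|$. Hence, by \eqref{eq:gain}--\eqref{eq:loss},
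\begin{gather*}
[\nabla v]_0\le5\sqrt\tau\,[\D v]_{1/2}\le C\sqrt\tau\,[S]_{1/2}\le C[\D S]_0,\\
r[v]_3\le\sqrt r\,[\D v]_{3/2}\le C\sqrt r\,[S]_{3/2}\le C[\D S]_0 .
\end{gather*}
This is \eqref{eq:model}.
\end{proof}

\begin{theo}[Local doubling]\label{theo:local}
There are structural constants $R_0\in(0,1]$ and $C_0\ge1$ with the following
property. If $u$ is a solution in $B_{4R}$, $4R\le R_0$, and
$\|u\|_{B_{4R}}\le Q\|u\|_{B_R}$ for some $Q\ge1$, then
\[
\|u\|_{B_{2\rho}}\le C_0Q^6\|u\|_{B_\rho}\qquad\text{for }0<\rho\le R,
\]
all balls being concentric.
\end{theo}

\begin{proof}
Rescale $B_{4R}$ to $B_1$. If $R_0$ is small, then
$\varepsilon(P)\le\varepsilon_0$. Let $r=\rho/4\le1/16$. Take a smooth cut-off
$\chi$ supported in $\{r\le|x|\le3/4\}$ and equal to $1$ on $\{2r\le|x|\le1/2\}$,
with $|\nabla^j\chi|\le Cr^{-j}$ in $B_{2r}$ and $|\nabla^j\chi|\le C$ elsewhere,
for $j\le m$. Since $Pu=0$, the function $P(\chi u)$ is a combination, with bounded
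coefficients, of terms $D^\beta\chi\,D^\alpha u$ with $\beta\ne0$ and
$|\alpha|+|\beta|\le m$. By Lemma \ref{lem:interior} with $s=4r$ and $s=1$,
\[
[P(\chi u)]_0\le C\big(r^{-m}w(r)\|u\|_{B_{4r}}+w(\tfrac12)\|u\|_{B_1}\big).
\]
Apply \eqref{eq:carleman} to $v=\chi u$, and restrict the two norms on its left to
$B_{1/4}\setminus B_{2r}$ and $B_{8r}\setminus B_{2r}$ respectively. As $w$
decreases, we obtain
\begin{multline}\label{eq:four}
w(\tfrac14)\|u\|_{B_{1/4}}+r^{-m}w(8r)\|u\|_{B_{8r}}\\
\le C_1r^{-m}w(r)\|u\|_{B_{4r}}+C_1w(\tfrac12)\|u\|_{B_1}
\end{multline}
with a structural $C_1\ge2$. Here we have restored the ball $B_{2r}$ on the left,
because its contribution is controlled by the first term on the right.

Choose $\tau\ge1$ so that $(3/2)^\tau=C_1Q$. Then
$w(\frac14)/w(\frac12)\ge(2e^{-1/4})^\tau\ge C_1Q$, so the last term of
\eqref{eq:four} does not exceed the first one, and both can be dropped. Since
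$w(r)/w(8r)\le3\cdot8^\tau\le3(C_1Q)^6$, we are left with
$\|u\|_{B_{8r}}\le3C_1^7Q^6\|u\|_{B_{4r}}$.
\end{proof}

To obtain a global statement we only need to know that $u$ is not concentrated at
the boundary.

\begin{prop}[From local to global]\label{prop:global}
Let $u$ be a solution in $\Omega$ and suppose that, for some $d,\Lambda>0$,
\begin{equation}\label{eq:mass}
\|u\|_\Omega\le\Lambda\|u\|_{\Omega_d}.
\end{equation}
Then \eqref{eq:doubling} holds for all $\bar r>0$, $x_0\in\Omega_{\bar r}$ and
$0<r\le\bar r/2$, with $K$ depending only on the a priori data, $\bar r$, $d$ and
$\Lambda$.
\end{prop}

\begin{proof}
We may assume $\|u\|_\Omega=1$. Let $4R=\min\{R_0,d_0,d,\bar r\}$, and put
$N(x)=\|u\|_{B_R(x)}$ for $x\in\Omega_{4R}$. If $N(x)>0$, Theorem \ref{theo:local}
applies at $x$ with $Q=1/N(x)$ and gives
\begin{equation}\label{eq:step}
N(y)\ge\|u\|_{B_{R/2}(x)}\ge N(x)^7/C_0\qquad\text{if }|x-y|\le R/2 .
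\end{equation}
Let $X$ be a maximal subset of $\Omega_{4R}$ which contains $x_0$ and whose points
are at least $R/4$ apart. It has at most $J=|\Omega|/|B_{R/8}|$ elements. The balls
$B_{R/4}(x)$, $x\in X$, cover $\Omega_{4R}\supset\Omega_d$, so by \eqref{eq:mass}
some $x\in X$ has $N(x)\ge1/(\Lambda\sqrt J)$. Since $\Omega_{4R}$ is connected, this
point is linked to $x_0$ by a sequence of distinct points of $X$ with steps at most
$R/2$. Using \eqref{eq:step} at most $J$ times we find $N(x_0)\ge c$, where $c>0$
depends only on $C_0,\Lambda,J$.

For $r\le R$ the conclusion follows from Theorem \ref{theo:local} with $Q=1/c$. For
$R<r\le\bar r/2$ we have
$\|u\|_{B_{2r}(x_0)}\le1\le c^{-1}\|u\|_{B_r(x_0)}$.
\end{proof}

From now on $C$ may depend on all the a priori data.

\begin{theo}[Global doubling for powers of the Laplacian]\label{theo:A}
Let $\partial\Omega$ be Lipschitz with constants $r_0,M_0$, and let
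$u\in H^{2l}(\Omega,\R^n)$, $u\not\equiv0$, satisfy \eqref{eq:ineq}. Then, for all
$\bar r>0$ and $x_0\in\Omega_{\bar r}$,
\[
\int_{B_{2r}(x_0)}|u|^2\le K\int_{B_r(x_0)}|u|^2\qquad\text{for }0<r\le\bar r/2,
\]
where $K$ depends only on $n,l,K_0,r_0,M_0,|\Omega|,\bar r$ and on
\[
F=\|u\|_{H^{1/2}(\Omega)}/\|u\|_{L^2(\Omega)}.
\]
\end{theo}

\begin{proof}
Let $d\le d_0$ and $x\in\Omega$. By Lemma \ref{lem:geometry} the set
$E_x=\Omega_d\cap B_{(\kappa+1)d}(x)$ contains a ball of radius $d$. Therefore
\[
|u(x)|^2\le\frac2{|B_d|}\int_{E_x}\big(|u(y)|^2+|u(x)-u(y)|^2\big)\,dy .
\]
Integrating over $x\in\Omega$,
\[
\|u\|_\Omega^2\le C\|u\|_{\Omega_d}^2+Cd\|u\|_{H^{1/2}(\Omega)}^2
=C\|u\|_{\Omega_d}^2+CdF^2\|u\|_\Omega^2 .
\]
The choice $d=\min\{d_0,(2CF^2)^{-1}\}$ gives \eqref{eq:mass}, and Proposition
\ref{prop:global} applies.
\end{proof}

\begin{theo}[Global doubling for the Lam\'e system]\label{theo:B}
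Let $\partial\Omega$ be Lipschitz with constants $r_0,M_0$, let $\mu,\lambda$
satisfy \eqref{eq:moduli} in $\Omega$, and let $u\in H^1(\Omega,\R^n)$ solve
\eqref{eq:weak}, \eqref{eq:normal} with $\varphi\ne0$. Then, for all $\bar r>0$ and
$x_0\in\Omega_{\bar r}$,
\[
\int_{B_{2r}(x_0)}|u|^2\le K\int_{B_r(x_0)}|u|^2\qquad\text{for }0<r\le\bar r/2,
\]
where $K$ depends only on $n,\alpha_0,\gamma_0,M,r_0,M_0,|\Omega|,\bar r$ and on
\[
F=\|\varphi\|_{H^{-1/2}(\partial\Omega)}/\|\varphi\|_{H^{-1}(\partial\Omega)}.
\]
\end{theo}

\begin{proof}
Under \eqref{eq:normal}, the inequalities of Korn and Poincar\'e give
$\|u\|_{H^1(\Omega)}\le C\|\widehat\nabla u\|_\Omega$. Taking $G=u$ in
\eqref{eq:weak} and using the trace inequality
$\|u\|_{H^{1/2}(\partial\Omega)}\le C\|u\|_{H^1(\Omega)}$, we get the usual energy
estimate
\begin{equation}\label{eq:energy}
\|u\|_{H^1(\Omega)}\le C\|\varphi\|_{H^{-1/2}(\partial\Omega)}
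=CF\|\varphi\|_{H^{-1}(\partial\Omega)}.
\end{equation}

We bound the last norm by duality. Let $\|g\|_{H^1(\partial\Omega)}=1$. Take smooth
functions $\zeta_k$, supported in balls of radius $r_0/\kappa$ centered on
$\partial\Omega$, with $\sum\zeta_k=1$ on $\partial\Omega$. Their number and their
$C^1$ norms can be bounded in terms of the a priori data. Extend $g$ to $\Omega$ by
\[
G(x)=\sum_k\zeta_k(x)\,g\big(x',\psi_k(x')\big),
\]
each term being written in its own chart. The gradient of each term is bounded by a
function of $x'$ alone whose $L^2$ norm is at most $C$. By \eqref{eq:height}, in
the support of that term the layer $\Omega\setminus\Omega_{2d}$ has vertical
thickness at most $\kappa d$. Hence, for every $d>0$,
\[
\|\nabla G\|_\Omega\le C,\qquad
\|\nabla G\|_{\Omega\setminus\Omega_{2d}}\le C\sqrt d .
\]
Insert $G$ in \eqref{eq:weak}, split $\Omega$ into $\Omega_{2d}$ and the layer, and
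take the supremum over $g$. This yields
\[
\|\varphi\|_{H^{-1}(\partial\Omega)}
\le C\sqrt d\,\|\nabla u\|_\Omega+C\|\nabla u\|_{\Omega_{2d}} .
\]
By \eqref{eq:cacc}, $\|\nabla u\|_{\Omega_{2d}}\le Cd^{-1}\|u\|_{\Omega_d}$. So
\eqref{eq:energy} becomes
\[
\|u\|_{H^1(\Omega)}\le CF\sqrt d\,\|u\|_{H^1(\Omega)}+CFd^{-1}\|u\|_{\Omega_d}.
\]
The choice $d=(2CF)^{-2}$ gives \eqref{eq:mass} with $\Lambda=(2CF)^3$, and
Proposition \ref{prop:global} applies.
\end{proof}

\end{document}
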